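\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\renewenvironment{proof}{{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title{Drawing Planar Graphs with Increasing Chords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We consider straight-line drawings in which any two vertices are joined by a path that is almost as short as the segment between them and that never moves away from any of its later points. Paths with the latter property are \emph{self-approaching}. They are \emph{increasing-chord} if they have it in both directions.

First, we prove that every $3$-connected planar graph has an increasing-chord drawing in the Euclidean plane. This answers a question asked by Alamdari, Chan, Grant, Lubiw, and Pathak in 2012, and it strengthens the greedy embedding theorem of Leighton and Moitra.

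Second, we prove that every maximal planar graph has a \emph{planar} increasing-chord drawing. The drawing is even angle-monotone: the directions of the edges along each connecting path differ by less than $90^\circ$.

In both results, for any given $\epsilon>0$, the connecting paths can be made shorter than $1+\epsilon$ times the distance between their end-vertices.
\end{abstract}

\section{Introduction}

The \emph{stretch} of a path in a straight-line drawing is its length divided by the distance between its end-vertices. Aichholzer et al.~\cite{abb} showed that, for every $\epsilon>0$, every connected graph can be drawn so that any two vertices are joined by a path of stretch smaller than $1+\epsilon$, and that planar graphs can be so drawn without crossings. Their theorem controls the length of the paths, but a path may still have to move away from its destination. Controlling the shape of the paths is an older problem, and here the structure of the graph matters.

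A path is \emph{greedy} if the distance to its last vertex decreases from each vertex to the next. It is \emph{self-approaching}~\cite{acglp,ikl} if $\|bc\|<\|ac\|$ whenever three distinct points $a,b,c$, not necessarily vertices, occur on it in this order. It is \emph{increasing-chord}~\cite{rote} if both the path and its reverse are self-approaching. It is \emph{angle-monotone}~\cite{bbcklv,dfg} if the directions of any two of its edges differ by at most $90^\circ$. Each of these four properties implies the preceding one. A drawing has one of them if every ordered pair of vertices is joined by a path that has it. Greedy paths can have arbitrarily large stretch, whereas self-approaching paths have stretch at most $5.34$~\cite{ikl}.

The central class for these drawings is that of the $3$-connected planar graphs. Papadimitriou and Ratajczak~\cite{pr} conjectured that all of them have greedy drawings. They also showed that $K_{2,11}$ and $K_{3,16}$ have none, so neither hypothesis can be dropped. Dhandapani~\cite{dh} proved that maximal planar graphs have planar greedy drawings. The conjecture was proved by Leighton and Moitra~\cite{lm} and independently by Angelini, Frati, and Grilli~\cite{afg}, in both cases by drawing a spanning binary cactus. Da Lozzo, D'Angelo, and Frati~\cite{ddf1} later obtained planar greedy drawings for the whole class.

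Alamdari et al.~\cite{acglp} asked whether every $3$-connected planar graph has a self-approaching drawing. The closest results are due to N\"ollenburg, Prutkin, and Rutter~\cite{npr}. They constructed increasing-chord drawings of maximal planar graphs, in general with crossings, planar increasing-chord drawings of planar $3$-trees, and increasing-chord drawings of all $3$-connected planar graphs in the \emph{hyperbolic} plane. They also found a binary cactus with no self-approaching drawing, which rules out the strategy of~\cite{afg,lm}. Planar angle-monotone drawings are known for planar $3$-trees and for Halin graphs~\cite{ddf2,npr}. For general maximal planar graphs, Schnyder drawings give paths whose edge directions differ by at most $120^\circ$~\cite{bbcklv}, which does not suffice to make them self-approaching.

We obtain two results, each valid for every $\epsilon>0$.
\begin{itemize}
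\item First, we answer the question of Alamdari et al.\ in the affirmative. Every $3$-connected planar graph has a drawing in which any two vertices are joined by an increasing-chord path of stretch smaller than $1+\epsilon$ (Theorem~\ref{th:main}). The proof replaces the spanning cactus by a spanning tree with one additional edge between any two consecutive sibling subtrees. The drawing may have crossings.
\item Second, we remove the crossings for maximal planar graphs, and strengthen the property of the paths at the same time. Every such graph has a planar drawing in which any two vertices are joined by an angle-monotone path of stretch smaller than $1+\epsilon$ (Theorem~\ref{th:planar}). To our knowledge, even the existence of planar self-approaching drawings of these graphs was open.
\end{itemize}

\section{Preliminaries}\label{se:preliminaries}

All drawings are straight-line and place the vertices at distinct points. A drawing is \emph{proper} if no vertex lies in the interior of an edge. In a rooted tree $T$, every vertex counts as its own ancestor, and $T_v$ denotes the subtree rooted at $v$.

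Let $Q=(p_0,\dots,p_m)$ be a polygonal path with distinct vertices, possibly with $m=0$. Its \emph{edge vectors} are $e_i=p_i-p_{i-1}$. We call $Q$ \emph{monotone with respect to} a vector $a$ if $\langle e_i,a\rangle>0$ for every $i$. We call $Q$ \emph{firm} if, for every $i$,
\[
\langle e_i,\,p_j-p_i\rangle>0 \quad\text{for all } j>i,
\qquad\text{and}\qquad
\langle e_i,\,p_{i-1}-p_j\rangle>0 \quad\text{for all } j<i-1.
\]
Firmness is preserved by reversal, translation, scaling, and sufficiently small perturbations. It is the strict form of the standard half-plane criterion~\cite{acglp,ikl}.

\begin{lemma}\label{le:firm}
A firm path is increasing-chord. A path whose edge vectors have pairwise positive inner products is angle-monotone and firm.
\end{lemma}

\begin{proof}
Let $b$ be an interior point of the $i$-th edge of a firm path and let $c$ be a later point. If $c$ is not on this edge, then $\langle e_i,c-p_i\rangle\ge0$ by linearity. In all cases $\langle e_i,c-b\rangle>0$. Thus $\|bc\|$ strictly decreases while $b$ travels along the path to $c$. The same applies to the reverse path. For the second statement, note that $p_j-p_i$ and $p_{i-1}-p_j$ in the definition of firmness are non-empty sums of edge vectors.
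\end{proof}

The next lemma allows us to replace the vertices of a firm path by small firm paths.

\begin{lemma}\label{le:glue}
Let $(o_1,\dots,o_k)$, with $k\ge2$, and $Q_1,\dots,Q_k$ be firm paths. Suppose that each $Q_i$ is monotone with respect to $o_j-o_i$ for all $j>i$, and with respect to $o_i-o_j$ for all $j<i$. For $t>0$, let $Q(t)$ be the path that visits the vertices of the pieces $o_1+tQ_1,\dots,o_k+tQ_k$ in this order. Then $Q(t)$ is firm for all sufficiently small $t$, and its stretch tends to that of $(o_1,\dots,o_k)$ as $t\to0$.
\end{lemma}

\begin{proof}
The $i$-th piece shrinks to $o_i$ and its length tends to $0$, which gives the statement on the stretch. The hypotheses are invariant under reversal. Hence it suffices to prove $\langle e,p'-p\rangle>0$, where $e$ is the vector of an edge ending at $p$ and $p'$ is a later vertex.

Suppose first that $e=te'$ for an edge vector $e'$ of $Q_i$. If $p'$ is in the $i$-th piece, the inequality holds because $Q_i$ is firm. If $p'$ is in the $j$-th piece with $j>i$, then $\langle e',p'-p\rangle$ tends to $\langle e',o_j-o_i\rangle>0$.

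Suppose next that the edge joins the $i$-th piece to the next one, so that $e$ tends to $o_{i+1}-o_i$. If $p'$ is in the $(i+1)$-th piece, then $(p'-p)/t$ is a fixed non-empty sum of edge vectors of $Q_{i+1}$, each of which has positive inner product with $o_{i+1}-o_i$. If $p'$ is in the $j$-th piece with $j>i+1$, then $\langle e,p'-p\rangle$ tends to $\langle o_{i+1}-o_i,o_j-o_{i+1}\rangle>0$.
\end{proof}

The only external result we need is the existence of \emph{canonical orderings}. Kant~\cite{kant} proved that every $n$-vertex $3$-connected planar graph has a vertex partition $V_2,V_3,\dots,V_K$ and paths $P_2,P_3,\dots,P_K$, called \emph{contours} and all directed from a vertex $v_1$ to a vertex $v_2$, with the following properties. We write $\rk(v)=k$ for $v\in V_k$ and call this number the \emph{rank} of $v$.
\begin{enumerate}
\item[(C1)] $V_2=\{v_1,v_2\}$, the contour $P_2$ is the edge $v_1v_2$, and $V_K$ consists of one vertex $v_n$.
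\item[(C2)] For $k\ge3$, the set $V_k$ induces a path $(z_1,\dots,z_l)$. The neighbors of $V_k$ of smaller rank, called its \emph{attachments}, lie on $P_{k-1}$, and there are at least two of them. The first attachment is adjacent to $z_1$ and the last one to $z_l$. If $l\ge2$, no other edge joins $V_k$ to a vertex of smaller rank. The contour $P_k$ arises from $P_{k-1}$ by replacing the vertices strictly between the first and the last attachment with $z_1,\dots,z_l$.
\item[(C3)] Every vertex other than $v_1,v_2,v_n$ has a neighbor of larger rank.
\end{enumerate}
For a maximal planar graph with $n\ge3$ and with any prescribed outer face $(v_1,v_2,v_n)$, de Fraysseix, Pach, and Pollack~\cite{fpp} proved more. One can take $K=n$ and $P_n=(v_1,v_n,v_2)$, and for every $k\ge3$ one can take $V_k=\{v_k\}$, with attachments that form a subpath of $P_{k-1}$.

\section{Drawings with Increasing Chords}\label{se:chords}

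This section contains the proof of our main result.

\begin{theorem}\label{th:main}
For every $\epsilon>0$, every $3$-connected planar graph has a proper straight-line drawing in which any two vertices are joined by an increasing-chord path of stretch smaller than $1+\epsilon$.
\end{theorem}

A \emph{braced tree} of a graph $G$ is a rooted spanning tree $T$, with a linear order on the children of each vertex, together with two vertices $L(v)$ and $R(v)$ for each vertex $v$. If $v$ is a leaf, we require $L(v)=R(v)=v$. If $v$ has children $c_1,\dots,c_m$, with $m\ge1$, we require the following.
\begin{enumerate}
\item[(B1)] $L(v)\in\{v,L(c_1)\}$ and $R(v)\in\{v,R(c_m)\}$.
\item[(B2)] If $m=1$, then $L(v)=v$ or $R(v)=v$.
\item[(B3)] For $1\le i<m$, the graph $G$ contains the edge $R(c_i)L(c_{i+1})$, which we call a \emph{brace}.
\end{enumerate}
By (B1), both $L(v)$ and $R(v)$ belong to $T_v$. They will serve as the exits of $T_v$ to the left and to the right, while $v$ will serve as the exit downwards.

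Theorem~\ref{th:main} follows from a combinatorial lemma and a geometric one. The tree in the first lemma is essentially one of the three trees of a Schnyder wood~\cite{dtv,felsner}. We derive the properties we need directly from a canonical ordering.

\begin{lemma}\label{le:braced}
Every $3$-connected planar graph has a braced tree.
\end{lemma}

\begin{proof}
Fix a canonical ordering. We begin with two facts about its contours.

(a) \emph{Let $p$ immediately precede $q$ on a contour. If $\rk(p)>\rk(q)$, then $q$ is the last attachment of the set containing $p$. If $\rk(p)<\rk(q)$, then $p$ is the first attachment of the set containing $q$.} This follows from (C2), applied to the step at which $p$ and $q$ become consecutive.

(b) \emph{If a vertex $w$ of $P_k$ has a neighbor $w'$ with $\rk(w)<\rk(w')\le k$, then some neighbor of $w$ along $P_k$ has larger rank than $w$.} Indeed, let $j\le k$ be the largest index such that $w$ is an attachment of $V_j$. Since $w$ stays on the contour, it is the first or the last attachment, so an edge of $P_j$ joins it to $V_j$. An edge leaves the contour only at a step at which each of its end-vertices is an attachment or leaves the contour. Hence this edge still belongs to $P_k$.

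A \emph{base} of $V_k$ is a subpath $(q_0,\dots,q_t)$ of $P_{k-1}$ between two consecutive attachments of $V_k$. An inner vertex of a base is different from $v_1,v_2,v_n$ and has no neighbor of rank at least $k$. By (C3) and (b), one of its two neighbors on the base has larger rank. Let $j\in\{0,\dots,t-1\}$ be the largest index such that the ranks of $q_0,\dots,q_j$ strictly decrease. If $j\le t-2$, then $\rk(q_j)\le\rk(q_{j+1})$. This forces $\rk(q_{j+1})<\rk(q_{j+2})$, and the argument repeats up to $q_t$. Thus
\begin{equation}\label{eq:valley}
\rk(q_0)>\dots>\rk(q_j)\qquad\text{and}\qquad \rk(q_{j+1})<\dots<\rk(q_t).
\end{equation}
In the same way, (C3) and (b) show that the ranks strictly increase along $P_K$ from $v_1$ to $v_n$ and from $v_2$ to $v_n$.

{\bf The tree.} Every vertex $u\ne v_n$ is in exactly one of the following situations, which determines its parent.
\begin{itemize}
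\item It lies on $P_K$. Its parent is the next vertex of $P_K$ in the direction of $v_n$.
\item It leaves the contour as an attachment of some $V_k$, other than the first and the last one. Then $V_k$ is a single vertex, which is the parent of $u$.
\item It leaves the contour as an inner vertex $q_i$ of a base, which is unique. With $j$ as in~\eqref{eq:valley}, its parent is $q_{i-1}$ if $i\le j$, and $q_{i+1}$ otherwise.
\end{itemize}
Parents have larger rank than their children, so we obtain a spanning tree $T$ rooted at $v_n$. The children of a vertex $v\in V_k$ are attachments of $V_k$, and we order them along $P_{k-1}$. In a base, (a) shows that $q_i$ is the last child of $q_{i-1}$ for $1\le i\le j$, and the first child of $q_{i+1}$ for $j<i<t$.

{\bf The braces.} Suppose that $v\in V_k$ has at least two children. Then $V_k=\{v\}$ by (C2), and all the attachments of $V_k$, except possibly the first and the last one, are children of $v$. Hence any two consecutive children of $v$ are the ends of a base of $V_k$. We call such a base \emph{active}. For each active base $(q_0,\dots,q_t)$, set
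\[
R(q_0)=\dots=R(q_j)=q_j\qquad\text{and}\qquad L(q_{j+1})=\dots=L(q_t)=q_{j+1}.
\]
No value is set twice. Namely, if $R(u)$ is set with $u=q_0$, then $u$ is not the last child of its parent, and the base is the one leading to its next sibling. If $R(u)$ is set with $u=q_i$ and $i\ge1$, then $u$ is the last child of its parent, and the base is the only one having $u$ as an inner vertex. The argument for $L$ is symmetric. Every value $L(u)$ or $R(u)$ that has not been set is defined to be $u$.

Property (B3) holds because $q_jq_{j+1}$ is an edge. If $R(u)\ne u$, then $u=q_i$ with $i<j$ in an active base. So $u$ is not a leaf, its last child is $q_{i+1}$, and $R(u)=R(q_{i+1})$. Together with the symmetric statement for $L$, this proves (B1) and the condition on the leaves.

Finally, suppose that $L(u)\ne u\ne R(u)$. Then the last child of $u$ is an inner vertex of a base on which it immediately follows $u$, and the first child of $u$ is an inner vertex of a base on which it immediately precedes $u$. A vertex is an inner vertex of at most one base, so these two children are distinct. This proves (B2).
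\end{proof}

For the second lemma we place small drawings of the subtrees along a slightly bent arc, an idea used for triangulated cactuses in~\cite{npr}. In a braced tree, however, a subtree can be left through three different vertices. We handle this by prescribing, for each of the three, the directions in which a path may continue afterwards.

\begin{lemma}\label{le:draw}
For every $\epsilon>0$, every graph with a braced tree has a straight-line drawing in which any two vertices are joined by a firm path of stretch smaller than $1+\epsilon$.
\end{lemma}

\begin{proof}
Let $T$ be the braced tree.

{\bf Routes.} For any two vertices $u$ and $w$ we define a path $\pi(u,w)$, the \emph{route} from $u$ to $w$, so that $\pi(w,u)$ is its reverse. If one of $u$ and $w$ is an ancestor of the other, the route is the path between them in $T$. Otherwise, let $c_1,\dots,c_m$ be the children of their lowest common ancestor, and say that $u\in T_{c_i}$ and $w\in T_{c_j}$ with $i<j$. Then $\pi(u,w)$ consists of the recursively defined routes
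\begin{equation}\label{eq:route}
\pi(u,R(c_i)),\quad \pi(L(c_h),R(c_h))\ \text{ for } h=i+1,\dots,j-1,\quad \pi(L(c_j),w),
\end{equation}
joined by braces. A route between two vertices of a subtree $T_v$ stays in $T_v$.

{\bf The inductive statement.} Given a unit vector $d$, called a \emph{frame}, the \emph{angle} of a non-zero vector is its signed counter-clockwise angle from $d$. For $d=(0,-1)$, the vector $(\sin\varphi,-\cos\varphi)$ has angle $\varphi$, so left and right correspond to $-90^\circ$ and $90^\circ$. A triple $(A_L,A_0,A_R)$ of finite, possibly empty, sets of non-zero vectors is \emph{admissible} if, in some frame,
\begin{enumerate}
\item[(i)] all the vectors have angles in $(-90^\circ,90^\circ)$;
\item[(ii)] the angles of $A_L$ are smaller than $-45^\circ$ and those of $A_R$ are larger than $45^\circ$; and
\item[(iii)] every angle of $A_0$ is larger than all the angles of $A_L$ and smaller than all the angles of $A_R$.
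\end{enumerate}
We prove that, for every vertex $v$ and every admissible triple, the vertices of $T_v$ can be placed at distinct points so that the following hold.
\begin{enumerate}
\item[(P1)] The route between any two distinct vertices of $T_v$ is firm and has stretch smaller than $1+\epsilon$.
\item[(P2)] For every $u\in T_v$, the routes $\pi(u,L(v))$, $\pi(u,v)$, and $\pi(u,R(v))$ are monotone with respect to all the vectors in $A_L$, in $A_0$, and in $A_R$, respectively.
\end{enumerate}
The lemma is the case in which $v$ is the root and the three sets are empty.

We use induction on the size of $T_v$. A leaf can be placed anywhere, so let $v$ have children $c_1,\dots,c_m$, with $m\ge1$. After a rotation, the frame is $d=(0,-1)$. If $L(v)=v$, move all the vectors of $A_L$ into $A_0$. If $R(v)=v$, do the same with $A_R$. The triple remains admissible, and the requirement (P2) does not change. We may thus assume that $A_L=\emptyset$ if $L(v)=v$, and that $A_R=\emptyset$ if $R(v)=v$.

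{\bf Placing the children.} By (i)--(iii), there is a value $\lambda\in(-90^\circ,-45^\circ)$ larger than all the angles of $A_L$ and smaller than all those of $A_0$. Likewise, there is a value $\rho\in(45^\circ,90^\circ)$ larger than all the angles of $A_0$ and smaller than all those of $A_R$. Let
\[
x^-=-\tan(\lambda+90^\circ)<0\qquad\text{and}\qquad x^+=-\tan(\rho-90^\circ)>0.
\]
If $m\ge2$, choose any values $x^-=x_1<\dots<x_m=x^+$. If $m=1$, let $x_1=x^-$ if $R(v)=v$, and let $x_1=x^+$ otherwise. By (B2), in all cases we have $x_1=x^-$ whenever $A_L\ne\emptyset$, and $x_m=x^+$ whenever $A_R\ne\emptyset$.

We place $v$ at the origin $o$ and $c_i$ at the point $o_i=(x_i,1-\kappa x_i^2)$, for a value $\kappa>0$. The child $c_i$ receives the triple
\[
A_L^i=A_L\cup\{o_j-o_i: j<i\},\qquad A_0^i=A_0\cup\{o-o_i\},\qquad A_R^i=A_R\cup\{o_j-o_i: j>i\}.
\]
We claim that the following hold if $\kappa$ is sufficiently small.
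\begin{enumerate}
\item[(S1)] Every vector $o-o_i$ has positive inner product with every vector in $A_0$.
\item[(S2)] The vectors $o_1-o$ and $o_i-o_{i+1}$, for $1\le i<m$, have positive inner product with every vector in $A_L$. The same holds for $o_m-o$ and $o_{i+1}-o_i$ with every vector in $A_R$.
\item[(S3)] For $i<j$, the path $(o_i,\dots,o_j)$ is firm and has stretch smaller than $1+\epsilon$.
\item[(S4)] Every triple $(A_L^i,A_0^i,A_R^i)$ is admissible.
\end{enumerate}

Statements (S1)--(S3) consist of finitely many strict inequalities, so it suffices to check them for $\kappa=0$. In that case the angle $\theta_i$ of $o-o_i=(-x_i,-1)$ satisfies
\begin{equation}\label{eq:theta}
-45^\circ<\rho-90^\circ\le\theta_i\le\lambda+90^\circ<45^\circ.
\end{equation}
An angle $\varphi$ of $A_0$ lies in $(\lambda,\rho)$, hence $|\theta_i-\varphi|<90^\circ$. This proves (S1). If $a\in A_L$ has angle $\varphi$, then $\theta_1=\lambda+90^\circ$ and $90^\circ<\theta_1-\varphi<135^\circ$, hence $\langle o_1-o,a\rangle>0$. Moreover, $a$ has a negative $x$-coordinate, while $o_i-o_{i+1}$ points horizontally to the left. The argument for $A_R$ is symmetric, and (S2) follows. Statement (S3) holds because the points $o_i$ lie in order on a line.

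For (S4), let $\kappa>0$ and use as a frame the downward unit normal to the parabola $y=1-\kappa x^2$ at $o_i$. This frame tends to $d$ as $\kappa\to0$. Hence the angles of the vectors in $A_L$, $A_0^i$, and $A_R$ tend to their values for $\kappa=0$, and these values satisfy (i)--(iii) by~\eqref{eq:theta}. For $j\ne i$, the point $o_j$ lies strictly below the tangent at $o_i$, so the angle of $o_j-o_i$ lies in $(-90^\circ,90^\circ)$. It tends to $-90^\circ$ if $j<i$, and to $90^\circ$ if $j>i$. Thus (i)--(iii) hold for the whole triple when $\kappa$ is small. This proves the claim, and we fix such a value of $\kappa$.

{\bf Placing the subtrees.} By (S4) and induction, each $T_{c_i}$ has a placement $\Gamma_i$ that satisfies (P1) and (P2) for its triple. Translate it so that $\Gamma_i(c_i)$ is the origin. We place each $u\in T_{c_i}$ at $o_i+t\,\Gamma_i(u)$, where $t>0$. For small $t$ all the points are distinct. Each of the finitely many conditions checked below also holds for all sufficiently small $t$.

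We first prove (P1). For two vertices of the same subtree $T_{c_i}$, it holds by induction. For $u\in T_{c_i}$, the route $\pi(u,v)$ consists of $\pi(u,c_i)$ and the edge $c_iv$. The route $\pi(u,c_i)$ is firm and is monotone with respect to $o-o_i\in A_0^i$. Hence Lemma~\ref{le:glue} applies to the path $(o_i,o)$, which has stretch $1$.

Now let $u\in T_{c_i}$ and $w\in T_{c_j}$ with $i<j$, and consider the piece of~\eqref{eq:route} that lies in $T_{c_h}$, where $i\le h\le j$. It is firm by induction. If $h<j$, it is a route ending at $R(c_h)$, so it is monotone with respect to $o_g-o_h\in A_R^h$ for all $g>h$. If $h>i$, its reverse is a route ending at $L(c_h)$, so the reverse is monotone with respect to $o_g-o_h\in A_L^h$ for all $g<h$. The piece itself is then monotone with respect to $o_h-o_g$. By (S3), Lemma~\ref{le:glue} applies to $(o_i,\dots,o_j)$ and yields (P1).

We next prove (P2). For $u\in T_{c_i}$, the route $\pi(u,v)$ is monotone with respect to the vectors in $A_0$ by the inclusion $A_0\subseteq A_0^i$ and by (S1). Suppose that $a\in A_L$. Then $L(v)\ne v$, hence $L(v)=L(c_1)$ by (B1). The route from $v$ to $L(v)$ consists of the edge $vc_1$ and of $\pi(c_1,L(c_1))$. The route from a vertex $u\in T_{c_i}$ to $L(v)$ consists of $\pi(u,L(c_i))$ and of $\pi(R(c_h),L(c_h))$ for $h=i-1,\dots,1$, joined by braces.

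Each of these pieces is a route in some $T_{c_h}$ ending at $L(c_h)$, so it is monotone with respect to $a\in A_L\subseteq A_L^h$. The edge $vc_1$ has vector $o_1-o$, and the vector of the brace from $T_{c_{h+1}}$ to $T_{c_h}$ tends to $o_h-o_{h+1}$ as $t\to0$. By (S2), these edges are monotone with respect to $a$ as well. The argument for $A_R$ is symmetric.
\end{proof}

To obtain Theorem~\ref{th:main}, apply Lemma~\ref{le:draw} to the braced tree given by Lemma~\ref{le:braced}, and perturb the vertices so that no three are collinear. The drawing is then proper. If the perturbation is small enough, the routes remain firm and their stretch remains smaller than $1+\epsilon$. By Lemma~\ref{le:firm}, they are increasing-chord.

\section{Planar Drawings with Angle-Monotone Paths}\label{se:planar}

The construction of Section~\ref{se:chords} ignores the edges that are neither tree edges nor braces, and these edges may cause crossings. For maximal planar graphs we now give a different construction.

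\begin{theorem}\label{th:planar}
For every $\epsilon>0$, every maximal planar graph has a planar straight-line drawing in which any two vertices are joined by a path that is angle-monotone, is increasing-chord, and has stretch smaller than $1+\epsilon$. The outer face can be prescribed.
\end{theorem}

Let $G$ be a maximal planar graph with $n\ge3$ vertices, and let $v_1,\dots,v_n$ be a canonical ordering for the prescribed outer face. For $k\ge3$, write the attachments of $v_k$, in their order along $P_{k-1}$, as $\ell_k,c_1,\dots,c_m,r_k$, where $m\ge0$. We call $c_1,\dots,c_m$ the \emph{children} of $v_k$ and the edges $v_kc_i$ \emph{tree edges}. The edges $v_k\ell_k$ and $v_kr_k$ are the \emph{left edge} and the \emph{right edge} of $v_k$. Thus $P_{k-1}$ is obtained from $P_k$ by replacing $v_k$ with its children, and each of $v_3,\dots,v_{n-1}$ has exactly one parent.

Following left edges from $v_k$ gives its \emph{left path}, which ends at $v_1$. Following right edges gives its \emph{right path}, which ends at $v_2$. Indices decrease along both paths. The three kinds of edges form a Schnyder wood~\cite{schnyder}, and the paths in the next lemma are those used for planar $3$-trees in~\cite{npr}. We include a proof for completeness.

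\begin{lemma}\label{le:paths}
Let $u=v_i$ and $v=v_j$, where $i>j$ and $i\ge3$. Then there is a vertex $w$ such that
\begin{enumerate}
\item[(A)] $w$ lies on the left or on the right path of $u$ and is an ancestor of $v$; or
\item[(B)] $w$ lies on the right path of one of $u,v$ and on the left path of the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j'=\max\{j,2\}$. For $j'\le k\le i$ we define an ancestor $a_k$ of $v$ on $P_k$. Let $a_{j'}=v$. For $k>j'$, let $a_k=v_k$ if $a_{k-1}$ is a child of $v_k$, and let $a_k=a_{k-1}$ otherwise. If $a_i=u$, then (A) holds with $w=u$. By symmetry, we may assume that $u$ precedes $a_i$ on $P_i$.

For $2\le k<j'$, let $a_k$ be the first vertex of index at most $k$ on the left path of $v$. For $2\le k\le i$, let $b_k$ be the first vertex of index at most $k$ on the right path of $u$. Both $a_k$ and $b_k$ lie on $P_k$. When we pass from $k$ to $k-1$, each of them changes only if it equals $v_k$. In that case $b_{k-1}=r_k$, while $a_{k-1}$ is $\ell_k$ or a child of $v_k$.

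Since $b_2=v_2$ is the last vertex of $P_2$, there is an index $k$ such that $b_k$ strictly precedes $a_k$ on $P_k$, but $b_{k-1}$ does not strictly precede $a_{k-1}$ on $P_{k-1}$. One of $a_k$ and $b_k$ must be $v_k$. If $b_k=v_k$, then $b_{k-1}=r_k$, and $a_{k-1}=a_k$ is $r_k$ or follows it. If $a_k=v_k$, then $a_{k-1}$ is $\ell_k$ or follows it, and $b_{k-1}=b_k$ is $\ell_k$ or precedes it. In both cases $a_{k-1}=b_{k-1}$. This vertex satisfies (A) if $k-1\ge j'$, and (B) otherwise.
\end{proof}

As in~\cite{abb}, our drawing assigns widely separated heights to the vertices of a canonical ordering. We choose the $x$-coordinates in the opposite order, so that left and right edges are nearly horizontal and tree edges are nearly vertical. The essential point is that a tree edge is closer to vertical than any left or right edge preceding it on a path is to horizontal.

Let $\delta=\min\{1/8,\epsilon/5\}$, let $s_{n+1}=1$, and define
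\[
h_k=\delta\, s_{k+1}\qquad\text{and}\qquad s_k=\frac{\delta\, h_k^2}{n}\qquad\text{for } k=n,n-1,\dots,3.
\]
Set $h_1=h_2=0$. For $3\le k\le n$ we have
\begin{equation}\label{eq:scales}
h_k\le\delta,\qquad n s_k\le h_k\le s_{k+1},\qquad h_{k-1}\le\delta s_k\le h_k/2.
\end{equation}
The drawing $\Gamma$ is defined as follows. Let $y(v_k)=h_k$ for all $k$, and let $x(v_1)=-1$, $x(v_n)=0$, and $x(v_2)=1$. For $k=n,n-1,\dots,3$, give the children $c_1,\dots,c_m$ of $v_k$ the coordinates $x(c_i)=x(v_k)+(i-1)s_k$.

\begin{lemma}\label{le:slopes}
The drawing $\Gamma$ is planar, with outer face $(v_1,v_2,v_n)$. Further, for every $k\ge3$, the following hold.
\begin{enumerate}
\item The left and the right edge of $v_k$ have horizontal extent at least $s_{k+1}$. Directed away from $v_k$, they are positive multiples of $(-1,-\sigma)$ and $(1,-\sigma')$, respectively, where $\sigma,\sigma'\in[h_k/4,\delta]$.
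\item Every edge from $v_k$ to a child is a positive multiple of $(\tau,-1)$, where $0\le\tau\le h_k/4\le\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first claim that the $x$-coordinate increases by at least $s_{k+1}$ along every edge of $P_k$. This is true for $k=n$. When $v_k$ is replaced by its $m$ children, the last child is at horizontal distance at least $s_{k+1}-(m-1)s_k\ge s_k$ to the left of $r_k$, by~\eqref{eq:scales}. Along every other edge of $P_{k-1}$ the increase is clearly at least $s_k$. This proves the claim. In particular, all the $x$-coordinates lie in $[-1,1]$.

An edge from $v_k$ to a vertex of smaller index descends by an amount between $h_k/2$ and $h_k$. The left and the right edge belong to $P_k$, so their horizontal extent is between $s_{k+1}=h_k/\delta$ and $2$. This gives Property~1. The horizontal extent of a tree edge is at most $ns_k=\delta h_k^2$, so $\tau\le2\delta h_k\le h_k/4$. This gives Property~2.

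We now prove by induction on $k$ that the drawing of the subgraph induced by $v_1,\dots,v_k$ is planar and lies in the closed region between the edge $v_1v_2$ and $P_k$. This is trivial for $k=2$. For $k\ge3$, let $w_0=\ell_k,w_1,\dots,w_{m+1}=r_k$ be the attachments of $v_k$.

The vertex $v_k$ lies strictly above the line through $w_i$ and $w_{i+1}$, for every $i$. For $m=0$ this holds because $x(\ell_k)<x(v_k)<x(r_k)$ and $v_k$ is higher than both attachments. For $m\ge1$, the line passes through a child of $v_k$, whose horizontal distance from $v_k$ is at most $ns_k\le h_k$. By the claim, its slope is at most $h_{k-1}/s_k\le\delta$ in absolute value. Hence its height at $x(v_k)$ is at most $h_{k-1}+\delta h_k<h_k$.

It follows that the rays from $v_k$ to $w_0,\dots,w_{m+1}$, which all point downwards, are distinct and appear in this order from left to right. The triangles $v_kw_iw_{i+1}$ therefore triangulate a simple polygon bounded by the paths $(w_0,\dots,w_{m+1})$ and $(w_0,v_k,w_{m+1})$. Both paths are $x$-monotone, and the second is the upper one because $v_k$ is the highest vertex. Thus the new edges lie strictly above $P_{k-1}$, except at the attachments, and meet each other only at $v_k$. They also lie on or below $P_k$, which completes the induction.
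\end{proof}

We can now derive Theorem~\ref{th:planar}. Since $v_1$ and $v_2$ are adjacent, it suffices to consider vertices $u=v_i$ and $v=v_j$ with $i>j$ and $i\ge3$. Let $w$ be given by Lemma~\ref{le:paths}. In Case~(B), let $Q$ follow the right path of one vertex to $w$ and then the left path of the other vertex backwards. By Lemma~\ref{le:slopes}, all the edges of $Q$ point to the right. In Case~(A), let $Q$ follow the left or the right path of $u$ to $w$ and then tree edges down to $v$. Here the indices decrease along $Q$.

{\bf Angles.} We use the representatives of the edge vectors given by Lemma~\ref{le:slopes}. Two non-tree edges of $Q$ point to the same side, so their inner product is at least $1-\delta^2>0$. Two tree edges have inner product at least $1$. A non-tree edge and a tree edge occur together only in Case~(A), where they start at vertices $v_a$ and $v_b$ with $a>b\ge3$. Their inner product is
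\[
\langle(\pm1,-\sigma),(\tau,-1)\rangle\ \ge\ \sigma-\tau\ \ge\ \frac{h_a-h_b}{4}\ >\ 0.
\]
By Lemma~\ref{le:firm}, the path $Q$ is angle-monotone and increasing-chord, and so is its reverse.

{\bf Stretch.} If $Q$ has only tree edges or only non-tree edges, its stretch is at most $\sqrt{1+\delta^2}<1+\epsilon$. Otherwise we are in Case~(A). Let $X$ be the total horizontal extent of the non-tree edges of $Q$. The first edge alone gives $X\ge s_{i+1}=h_i/\delta$. Every edge of $Q$ descends, and the total descent is at most $h_i\le\delta X$. The tree edges have total horizontal extent at most $\delta h_i\le\delta X$. Hence $Q$ has length at most $(1+2\delta)X$, while $\|uv\|\ge(1-\delta)X$. Its stretch is therefore at most
\[
\frac{1+2\delta}{1-\delta}\le1+4\delta<1+\epsilon.
\]
Since $\Gamma$ is planar by Lemma~\ref{le:slopes}, Theorem~\ref{th:planar} follows.

\section{Open Problems}\label{se:open}

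Three questions remain.

First, we do not know whether the two theorems have a common generalization. Does every $3$-connected planar graph have a planar self-approaching drawing? Does it have an angle-monotone drawing, if crossings are allowed?

Second, our constructions use widely separated scales. In Section~\ref{se:planar}, the ratio between the longest and the shortest edge can be doubly exponential in $n$. Is a polynomial ratio achievable in either theorem?

Third, Alamdari et al.~\cite{acglp} also asked for drawings in which self-approaching paths can be found by local routing. Greedy forwarding always reaches its destination in our drawings, but the path it follows need not be self-approaching. Is there a natural geometric forwarding rule that finds such a path in a suitable drawing of every $3$-connected planar graph?

\end{document}
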